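\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\newtheorem{Thm}{Theorem}
\newtheorem{Fact}{Fact}
\newtheorem{Lem}{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\herm}{^{\mathsf{H}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tQ}{\widetilde{\mathcal{Q}}}
\newcommand{\Ro}{R^{\mathrm{opt}}}
\newcommand{\Gi}{\mathcal{G}_{\mathrm{ins}}}
\newcommand{\Gd}{\mathcal{G}_{\mathrm{del}}}

\begin{document}

\title{The Minimax Rate Loss of Transmit Covariance Design in MIMO Fading Systems With Inaccurate Channel State Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much rate a point-to-point MIMO fading system must lose when the channel distribution is unknown and the channel state information at the transmitter (CSIT) has an error of norm at most $\delta$. Yu and Neely proved an $O(\delta)$ optimality gap for both instantaneous and delayed CSIT. With instantaneous CSIT, the optimal order is shown here to be $\delta^{4/3}$. A water-filling policy with no tuning parameter has a gap of at most $\frac32(2\bar P\delta^2)^{2/3}$, where $\bar P$ is the average power limit, for any number of antennas and without a bound on the channel gain. It never violates a power constraint, and its convergence time has the optimal order. If the peak power limit is at least $4\bar P$, the smallest gap that any policy can guarantee is $9\cdot2^{-7/3}(\bar P\delta^2)^{2/3}+O(\bar P\delta^2)$. With delayed CSIT, the order $\delta$ cannot be improved. For links with at least two antennas at each end, both minimax gaps are found up to absolute constant factors for every $\delta$.
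\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{multiple-input} multiple-output (MIMO) transmitter gains rate by steering its power toward good directions and good time slots. If it knows the fading distribution and the current channel exactly, the best transmit covariance is found by water-filling \cite{Telatar}. In practice the distribution is unknown, and the channel state information at the transmitter (CSIT) is corrupted by estimation and quantization.

Yu and Neely \cite{YN} studied this problem under a long term power limit $\bar P$ and a short term power limit $P$. They assumed that the channel matrix and the CSIT error have Frobenius norms at most $B$ and $\delta$, respectively. Their results cover two cases:
\begin{itemize}
\item Instantaneous CSIT: With $N_T$ transmit antennas, a drift-plus-penalty policy comes within $\epsilon+2P\sqrt{N_T}(2B+\delta)\delta$ of the ergodic capacity with perfect CSIT. Its sample path average power is at most $\bar P+\epsilon$ after $O(1/\epsilon^2)$ slots \cite[Theorem 1]{YN}.
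\item Delayed CSIT: A projected gradient policy comes within $O(\epsilon)+O(\delta)$ of the best fixed covariance after $O(1/\epsilon^2)$ slots \cite[Theorem 2]{YN}.
\end{itemize}

This paper finds the best possible guarantees. The two cases turn out to have different exponents: $4/3$ with instantaneous CSIT and $1$ with delayed CSIT. The exponent $4/3$ comes from weak channels. If the channel amplitude is about $a$, then moving a unit of power in response to an amplitude change $\delta$ gains about $2a\delta$, and loses about $a^4/2$ to the curvature of the logarithm. The difference is largest at $a=\delta^{1/3}$, where it equals $\frac32\delta^{4/3}$. Our main tool, Lemma \ref{lm:stability}, turns this scalar estimate into a matrix inequality with the same constant, valid at every signal-to-noise ratio (SNR).

\subsection{Related work and our contributions}

The drift-plus-penalty analysis with inaccurate CSIT was later carried over to multi-cell precoding \cite{Wang}, again with a gap linear in the inaccuracy. The online algorithms in \cite{MB,MM} have no residual gap, but they require unbiased errors. The effect of channel errors on water-filling has been studied for quantized feedback \cite{DL}, at low SNR \cite{JM}, and in terms of relative mean square error \cite{LP}. Work on compound channels \cite{LC,SKS} uses norm-bounded errors, but maximizes the worst-case rate instead of minimizing the loss against an informed transmitter. We are not aware of an earlier improvement of the $O(\delta)$ gap in \cite{YN}, or of a converse for it.

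Regarding convergence time, dual methods for online allocation over a known horizon $t$ have an $O(1/\sqrt t)$ gap with no budget violation, and this order is optimal for general rewards \cite{LBM,AG}. Faster rates are known for other problem classes or under growth conditions on the dual function \cite{Neely19,Ma}.

Let $s=\bar P\delta^2$, and let $r$ be the smaller of the two antenna numbers. The contributions are as follows.
\begin{itemize}
\item Theorem \ref{thm:alg} gives a policy whose gap after $t$ slots is at most $\frac32(2s)^{2/3}+4r/\sqrt t$. The policy meets both power constraints at all times, and the bound involves neither $B$ nor $P$.
\item Theorem \ref{thm:minimax} shows that the exponent is optimal and gives the exact minimax constant for $P\ge4\bar P$. It also gives the order of the minimax gap for all $s$.
\item Theorem \ref{thm:time} shows that the term $r/\sqrt t$ is necessary for MIMO rewards.
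\item Theorem \ref{thm:delayed} gives the order of the minimax gap with delayed CSIT, which is $\sqrt s$ for small $s$.
\end{itemize}

Several ingredients are borrowed. Pricing power through a virtual queue is the method of \cite{YN,NeelyBook}. The proof of Lemma \ref{lm:stability} starts with a channel enhancement in the spirit of \cite{WSS}. Theorem \ref{thm:time} uses the usual binomial fluctuation argument of online allocation. The bounded loss of isotropic inputs is known \cite{PZ}. The policy for delayed CSIT is Cover's universal portfolio \cite{Cover} in the form given in \cite{HAK}, which is applied to log-determinant losses in \cite{AO}. Its logarithmic regret is not new.

\section{Signal model and problem formulations}

\subsection{Signal model}

The link has $N_T$ transmit antennas, $N_R$ receive antennas and unit-variance white Gaussian noise. Put $r=\min\{N_T,N_R\}$. The receiver knows the channel, so the rate of a slot with channel $H\in\mathbb C^{N_R\times N_T}$ and transmit covariance $Q\succeq0$ is
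\[
f(H,Q)=\log\det(I+HQH\herm).
\]
Logarithms are natural. The function $f$ is concave and nondecreasing in $Q$. We write $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|$ for the Euclidean or spectral norm, and $[x]^+=\max\{x,0\}$.

The channels $H(t)$, $t\in\{0,1,\ldots\}$, are i.i.d. with $\E\log(1+\|H(t)\|_F)<\infty$. This condition only makes the ergodic capacity finite. The transmitter receives estimates $\tH(t)$ with
\[
\|\tH(t)-H(t)\|_F\le\delta .
\]
As in the analysis of \cite{YN}, $H(t)$ is independent of the earlier estimates $(\tH(0),\ldots,\tH(t-1))$. Otherwise the errors are arbitrary, and may be biased or depend on the past. A joint law of channels and estimates with these properties is called a \emph{$\delta$-system}. A policy chooses $Q(t)$ using independent randomness and the following information:
\begin{itemize}
\item {\bf Instantaneous CSIT case}: the estimates $\tH(0),\ldots,\tH(t)$.
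\item {\bf Delayed CSIT case}: the estimates $\tH(0),\ldots,\tH(t-1)$.
\end{itemize}
The reward in slot $t$ is $R(t)=f(H(t),Q(t))$.

\subsection{Problem formulation}

Fix $0<\bar P\le P<\infty$, and define
\[
\cQ=\{Q\succeq0:\tr Q\le P\},\qquad \tQ=\{Q\succeq0:\tr Q\le\bar P\}.
\]
The benchmarks for the instantaneous and delayed cases are those of \cite{YN}:
\begin{align}
\Ro&=\sup\big\{\E f(H,X(H)) : X(H)\in\cQ,\ \E\tr X(H)\le\bar P\big\},\label{eq:opt}\\
\Ro_0&=\max_{X\in\tQ}\E f(H,X).\nonumber
\end{align}
A policy is \emph{feasible} if $Q(t)\in\cQ$ and $\limsup_{t}\frac1t\sum_{\tau=0}^{t-1}\E\tr Q(\tau)\le\bar P$ in every $\delta$-system. The \emph{minimax gap} with instantaneous CSIT is
\[
\Gi=\inf_{\text{feasible policies}}\ \sup_{\delta\text{-systems}}\ \limsup_{t\to\infty}\Big[\Ro-\frac1t\sum_{\tau=0}^{t-1}\E R(\tau)\Big].
\]
The gap $\Gd$ is defined in the same way, with delayed policies and $\Ro_0$. Throughout the paper,
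\[
s=\bar P\delta^2,\qquad
c^*=\frac32\Big(\frac{27}{16}\Big)^{1/3}=\frac{9}{2^{7/3}}\approx1.786,\qquad
\Lambda=r\log\Big(1+\frac{\min\{\sqrt s,N_T\}}{r}\Big).
\]
By scaling, both gaps depend only on $s$, $P/\bar P$, $N_T$ and $N_R$. They are nondecreasing in $s$. Note that $\Lambda\le\sqrt s$.

\section{Instantaneous CSIT case}

For a power price $\lambda>0$, define $L_\lambda(H,Q)=f(H,Q)-\lambda\tr Q$. Algorithm \ref{alg:wf} sets the price from the energy saved so far. It does not use $\delta$, a horizon or a target accuracy.

\begin{algorithm}
\caption{Water-Filling Priced by Saved Energy}\label{alg:wf}
Start from $S(0)=0$. In slot $t$:
\begin{itemize}
\item Set $\lambda(t)=\dfrac{r}{\bar P}\Big(1+\dfrac{S(t)}{2\sqrt{t+1}}\Big)^{-2}$.
\item Let $Q(t)$ maximize $L_{\lambda(t)}(\tH(t),Q)$ over $Q\in\cQ$, using \eqref{eq:wf}.
\item Set $S(t+1)=S(t)+1-\tr Q(t)/\bar P$.
\end{itemize}
\end{algorithm}

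The first lemma uses only one property of the covariances, so it will also apply to a second algorithm.

\begin{Lem}\label{lm:price}
Let $\lambda(t)$ and $S(t)$ be updated as in Algorithm \ref{alg:wf}, with any $Q(t)\succeq0$ satisfying $\lambda(t)\tr Q(t)\le r$. Then for all $t\ge1$,
\[
\sum_{\tau=0}^{t-1}\tr Q(\tau)\le t\bar P,\qquad
\sum_{\tau=0}^{t-1}\lambda(\tau)\big(\bar P-\tr Q(\tau)\big)\le4r\sqrt t .
\]
\end{Lem}

\begin{IEEEproof}
Write $S_t=S(t)$, $p_t=\tr Q(t)/\bar P$, $b_t=2\sqrt{t+1}$ and $w_t=(1+S_t/b_t)^{-2}$. The hypothesis says $w_tp_t\le1$. With $x=\sqrt{t+1}$ we have $b_t^2-2b_t-t=(3x-1)(x-1)\ge0$. Hence, if $0\le S_t\le t$, then
\[
p_t\le(1+S_t/b_t)^2\le1+S_t\frac{2b_t+t}{b_t^2}\le1+S_t,
\]
and so $0\le S_{t+1}\le t+1$. By induction $S_t\ge0$ for all $t$, which is the first claim.

Let $U_t(y)=b_ty/(b_t+y)$. Since $S_{t+1}-S_t=1-p_t$, direct calculation gives
\begin{equation}\label{eq:drift}
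w_t(1-p_t)=U_t(S_{t+1})-U_t(S_t)+\frac{w_t(1-p_t)^2}{b_t+S_{t+1}}.
\end{equation}
For $y\ge0$, $U_t(y)$ is nondecreasing in $t$. Thus $\sum_{\tau<t}[U_\tau(S_{\tau+1})-U_\tau(S_\tau)]\le U_{t-1}(S_t)\le2\sqrt t$. The last term of \eqref{eq:drift} is at most $(1+p_t)/b_t$, because $w_t\le1$ and $w_tp_t\le1$. The partial sums of $1-p_\tau$ are nonnegative and $1/b_\tau$ decreases, so summation by parts gives
\[
\sum_{\tau<t}\frac{1+p_\tau}{b_\tau}\le\sum_{\tau<t}\frac2{b_\tau}\le2\sqrt t .
\]
Summing \eqref{eq:drift} and multiplying by $r$ proves the second claim.
\end{IEEEproof}

\subsection{Transmit covariance updates in Algorithm \ref{alg:wf}}

Let $\tH\herm\tH=\sum_{i=1}^{N_T}\sigma_iu_iu_i\herm$ be an eigendecomposition. By \cite[Lemma 2]{YN}, $L_\lambda(\tH,\cdot)$ is maximized over $\cQ$ by
\begin{equation}\label{eq:wf}
Q=\sum_i\Big[\frac1\mu-\frac1{\sigma_i}\Big]^+u_iu_i\herm,\qquad\text{where }\mu\ge\lambda,\quad \tr Q\le P,\quad(\mu-\lambda)(P-\tr Q)=0 .
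\end{equation}
Here $1/0=\infty$. At most $r$ of the $\sigma_i$ are positive, so $\lambda\tr Q\le r$ and Lemma \ref{lm:price} applies. The next lemma bounds the loss from using this covariance on a different channel.

\begin{Lem}\label{lm:stability}
Let $\lambda>0$, and let $Q$ and $\mu$ be given by \eqref{eq:wf}. For every channel $H$ and every $X\in\cQ$,
\[
L_\lambda(H,X)-L_\lambda(H,Q)\le\min\Big\{\frac32\|H-\tH\|_F^{4/3}\|X-Q\|_F^{2/3},\ \frac9\mu\|H-\tH\|_F^2\Big\}.
\]
\end{Lem}
\begin{IEEEproof}
See Appendix \ref{app:stability}.
\end{IEEEproof}

For large errors a cruder estimate is useful. Define the concave increasing function
\[
\psi(x)=2r\arsinh\Big(\frac{\sqrt x}{2r}\Big)\le\min\Big\{\sqrt x,\ 2r\log\Big(1+\frac{\sqrt x}r\Big)\Big\}.
\]

\begin{Lem}\label{lm:crude}
If $\|H-\tH\|_F\le\delta$ and $Q\succeq0$, then $|f(H,Q)-f(\tH,Q)|\le\psi(\delta^2\tr Q)$.
\end{Lem}
\begin{IEEEproof}
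See Appendix \ref{app:crude}.
\end{IEEEproof}

\subsection{Performance of Algorithm \ref{alg:wf}}

\begin{Thm}\label{thm:alg}
In every $\delta$-system and for all $t\ge1$, Algorithm \ref{alg:wf} satisfies
\begin{align*}
\frac1t\sum_{\tau=0}^{t-1}\E R(\tau)&\ge\Ro-\min\Big\{\frac32(2s)^{2/3},\,2\psi(s)\Big\}-\frac{4r}{\sqrt t},\\
\frac1t\sum_{\tau=0}^{t-1}\tr Q(\tau)&\le\bar P\quad\text{on every sample path.}
\end{align*}
\end{Thm}

\begin{IEEEproof}
The power bound is part of Lemma \ref{lm:price}. For the rate, take any map $X(\cdot)$ that is feasible in \eqref{eq:opt}, and put
\[
X_\tau=X(H(\tau)),\qquad D_\tau=L_{\lambda(\tau)}(H(\tau),X_\tau)-L_{\lambda(\tau)}(H(\tau),Q(\tau)).
\]
The price $\lambda(\tau)$ depends only on earlier estimates, so it is independent of $X_\tau$. Hence $\E[\lambda(\tau)\tr X_\tau]\le\bar P\,\E\lambda(\tau)$. Since
\[
f(H(\tau),X_\tau)-R(\tau)=D_\tau+\lambda(\tau)\big(\tr X_\tau-\tr Q(\tau)\big),
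\]
Lemma \ref{lm:price} yields
\begin{equation}\label{eq:reduction}
\E f(H,X(H))-\frac1t\sum_{\tau=0}^{t-1}\E R(\tau)\le\frac1t\sum_{\tau=0}^{t-1}\E D_\tau+\frac{4r}{\sqrt t}.
\end{equation}
Lemma \ref{lm:stability} and the bound $\|X-Q\|_F\le\tr X+\tr Q$ give
\[
D_\tau\le\tfrac32\delta^{4/3}\big(\tr X_\tau+\tr Q(\tau)\big)^{2/3}.
\]
Lemma \ref{lm:crude} and the optimality of $Q(\tau)$ for $\tH(\tau)$ give
\[
D_\tau\le\psi(\delta^2\tr X_\tau)+\psi(\delta^2\tr Q(\tau)).
\]
Both bounds are concave and increasing in the two traces, and each trace has time average expectation at most $\bar P$. Apply Jensen's inequality in \eqref{eq:reduction} and take the supremum over $X(\cdot)$.
\end{IEEEproof}

\subsection{Robust covariance updates}

A transmitter that knows $\delta$ can lower the constant $\frac32\cdot2^{2/3}=\frac43c^*$ of Theorem \ref{thm:alg} to $c^*$.

\begin{algorithm}
\caption{Robust Transmit Covariance Design}\label{alg:robust}
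Let $\theta=2c^*s^{2/3}/(3\bar P)$. Update $\lambda(t)$ and $S(t)$ as in Algorithm \ref{alg:wf}. With $\lambda=\lambda(t)$ and $\tH=\tH(t)$, let $Q(t)$ be the minimizer over $\cQ$, of least Frobenius norm, of the convex function
\[
J(Q)=\max\big\{L_\lambda(H,X)-L_\lambda(H,Q)-\theta\tr X:\ \|H-\tH\|_F\le\delta,\ X\in\cQ\big\}.
\]
\end{algorithm}

\begin{Lem}\label{lm:robust}
Every minimizer of $J$ satisfies $\lambda\tr Q\le r$. Moreover, as $s\to0$,
\[
\min_{Q\in\cQ}J(Q)\le\tfrac13c^*s^{2/3}+O(s)
\]
uniformly in $\lambda>0$ and $\tH$. The implied constant depends only on $P/\bar P$.
\end{Lem}
\begin{IEEEproof}
See Appendix \ref{app:robust}.
\end{IEEEproof}

Thus Lemma \ref{lm:price} and \eqref{eq:reduction} hold for Algorithm \ref{alg:robust}, now with $D_\tau\le\frac13c^*s^{2/3}+\theta\tr X_\tau+O(s)$. So this algorithm also meets both power constraints on every sample path, and
\begin{equation}\label{eq:robust}
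\frac1t\sum_{\tau=0}^{t-1}\E R(\tau)\ge\Ro-c^*s^{2/3}-O(s)-\frac{4r}{\sqrt t},\qquad\forall t\ge1 .
\end{equation}

\subsection{The minimax gap}

Suppose the channel law is supported in a Frobenius ball of radius $\delta$, and $\tH(t)$ is always the center of that ball. Then $Q(t)$ is independent of $H(t)$. By concavity, the expected average rate over $t$ slots is at most $\E f(H,\bar Q_t)$, where $\bar Q_t=\frac1t\sum_{\tau<t}\E Q(\tau)$. For a feasible policy, every limit point of $\bar Q_t$ lies in $\tQ$. Therefore every such channel law gives
\begin{equation}\label{eq:blind}
\Gi\ge\Ro-\Ro_0 .
\end{equation}
The next two lemmas apply this observation to small and to large errors.

\begin{Lem}\label{lm:small}
Let $\bar P=1$ and $k\le r$. Let $x\in[0,\infty)^k$ be a random vector with finitely many values, such that $\sum_ix_i\le P$, $\E\sum_ix_i=1$ and $Y=\|x-\E x\|>0$. Then, as $\delta\to0$,
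\[
\Gi\ge\frac32\Big(\frac{(\E Y)^4}{\E Y^2}\Big)^{1/3}\delta^{4/3}-O(\delta^2),
\]
where the remainder depends only on the law of $x$.
\end{Lem}

\begin{IEEEproof}
Put $m=\E x$, $u=(x-m)/Y$ and $a=(\delta\,\E Y/\E Y^2)^{1/3}$. Let the first $k$ diagonal entries of $H$ be
\[
h_i=a+\tfrac12a^3m_i+\delta(u_i-\E u_i),
\]
and let all other entries be zero. Since $\|u\|=1$, this law is supported in a ball of radius $\delta$.

Consider a covariance $Q$ whose first $k$ diagonal entries form the vector $q$. Hadamard's inequality gives $f(H,Q)\le\sum_i\log(1+h_i^2q_i)$, with equality if $Q$ is diagonal. We have $h_i^2=a^2+a^4m_i+2a\delta(u_i-\E u_i)+O(\delta^2)$ and $a^6=O(\delta^2)$. So, uniformly for bounded $q$,
\[
\sum_i\log(1+h_i^2q_i)=a^2\sum_iq_i+\frac{a^4}2\big(\|m\|^2-\|q-m\|^2\big)+2a\delta\langle u-\E u,q\rangle+O(\delta^2).
\]
For a fixed $Q\in\tQ$, the inner product has mean zero. Hence $\Ro_0\le a^2+\frac12a^4\|m\|^2+O(\delta^2)$. For the adaptive choice $q=x$, its mean is $\E\langle u,x-m\rangle=\E Y$. If $x$ is not a function of $H$, then $\E[x\mid H]$ does at least as well by concavity. Thus
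\[
\Ro-\Ro_0\ge2a\delta\,\E Y-\tfrac12a^4\E Y^2-O(\delta^2)=\tfrac32a\delta\,\E Y-O(\delta^2),
\]
and \eqref{eq:blind} completes the proof.
\end{IEEEproof}

\begin{Lem}\label{lm:large}
Both $\Gi$ and $\Gd$ are at most $r\log(1+N_T/r)$. If $N_T\ge2$ and $s\ge1$, both are at least $\Lambda/24$.
\end{Lem}
\begin{IEEEproof}
See Appendix \ref{app:large}.
\end{IEEEproof}

\begin{Thm}\label{thm:minimax}
The minimax gap with instantaneous CSIT has the following properties.
\begin{enumerate}
\item For all $N_T,N_R$ and fixed $P/\bar P$, we have $\Gi\le c^*s^{2/3}+O(s)$ as $s\to0$. If $P\ge4\bar P$, then
\[
\Gi=\frac{9}{2^{7/3}}\,(\bar P\delta^2)^{2/3}+O(\bar P\delta^2).
\]
The implied constants depend only on $P/\bar P$.
\item As $s\to0$, $\Gi=\Theta(s^{2/3})$ unless both $r=1$ and $P=\bar P$. In that exceptional case, $\Gi\le s$.
\item There is an absolute constant $c>0$ such that, for all $N_T,N_R\ge2$, all $P\ge\bar P$ and all $s>0$,
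\[
c\min\{s^{2/3},\Lambda\}\le\Gi\le4\min\{s^{2/3},\Lambda\}.
\]
\end{enumerate}
\end{Thm}

\begin{IEEEproof}
Scale so that $\bar P=1$.

{\bf Proof of part 1:} The upper bound is \eqref{eq:robust}. For $P\ge4$, use Lemma \ref{lm:small} with $k=1$, where $x=4$ with probability $1/4$ and $x=0$ otherwise. Then $\E Y=3/2$ and $\E Y^2=3$, so $(\E Y)^4/\E Y^2=27/16$.

{\bf Proof of part 2:} If $P>1$, use Lemma \ref{lm:small} with $x=P$ with probability $1/P$ and $x=0$ otherwise. If $r\ge2$, let $x$ be uniform on $\{(1,0),(0,1)\}$. Then $Y=1/\sqrt2$, and
\begin{equation}\label{eq:two}
\Gi\ge\tfrac32\,2^{-1/3}s^{2/3}-O(s)
\end{equation}
with an absolute implied constant.

Now let $r=1$ and $P=1$. If $N_T=1$, full power is always optimal. If $N_R=1$, write $H=h\herm$ and $\tH=\tilde h\herm$, and use $Q=vv\herm$ for a unit vector $v$ with $\tilde h\in\mathbb Cv$. The loss in each slot is at most $\|h\|^2-|h\herm v|^2\le\|h-\tilde h\|^2\le\delta^2$.

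{\bf Proof of part 3:} The upper bound follows from Theorem \ref{thm:alg} and Lemma \ref{lm:large}. By \eqref{eq:two}, there is an absolute $s_0\in(0,1)$ with $\Gi\ge s^{2/3}$ for $s\le s_0$. Monotonicity then gives $\Gi\ge s_0^{2/3}s^{2/3}$ for all $s\le1$. Lemma \ref{lm:large} covers $s\ge1$.
\end{IEEEproof}

\subsection{Convergence time}

The next bound holds even if the CSIT is exact, the distribution is known, and some excess power is allowed.

\begin{Thm}\label{thm:time}
Let $\rho=\bar P/P<1$. There is a two-state channel with the following property. If $t\rho(1-\rho)\ge1$, $\epsilon\ge0$, and the covariances $Q(\tau)\in\cQ$ satisfy $\frac1t\sum_{\tau<t}\tr Q(\tau)\le\bar P+\epsilon$ almost surely, then
\[
\Ro-\frac1t\sum_{\tau=0}^{t-1}\E R(\tau)\ge\frac r8\sqrt{\frac{\rho(1-\rho)}t}-\frac{r\epsilon}{2P}.
\]
\end{Thm}

\begin{IEEEproof}
With probability $\rho$, the channel is on and $H\herm H$ is $r/P$ times a projector of rank $r$. Otherwise $H=0$. Using power $P$ in every on slot shows that $\Ro\ge\rho r\log2$. An on slot with power $p$ has rate at most
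\[
r\log(1+p/P)\le r\log2-\tfrac r2(1-p/P).
\]
Let $N$ be the number of on slots among the first $t$, and let $W=N-t\rho$. The two power constraints imply that the sum of $1-p/P$ over these slots is at least $[W]^+-t\epsilon/P$. So the gap is at least $\frac r{2t}\E[W]^+-\frac{r\epsilon}{2P}$. With $\sigma^2=t\rho(1-\rho)\ge1$, we have $\E W^2=\sigma^2$ and $\E W^4\le3\sigma^4+\sigma^2\le4\sigma^4$. H\"older's inequality gives $\E[W]^+=\frac12\E|W|\ge\frac12\sigma^3/\sqrt{\E W^4}\ge\sigma/4$.
\end{IEEEproof}

\subsection{Discussion}

For fixed $P>\bar P$, Theorem \ref{thm:time} shows that $\Omega(1/\epsilon^2)$ slots are needed to bring both the rate and the sample path power within $\epsilon$ of their targets. So both error terms of Theorem \ref{thm:alg} have the optimal order. The channels in Lemma \ref{lm:small} have norm $O(\delta^{1/3})$. Hence parts 1 and 2 of Theorem \ref{thm:minimax} remain true under the restriction $\|H\|_F\le B$ of \cite{YN}, for any fixed $B>0$ and $\bar P$.

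Lemma \ref{lm:stability} also improves the guarantee for the original policy of \cite{YN}, which uses \eqref{eq:wf} with a different price (a zero price being the limit $\lambda\downarrow0$). Substituting it for \cite[Lemma 8]{YN} replaces the term $2P\sqrt{N_T}(2B+\delta)\delta$ in \cite[Theorem 1]{YN} by $\frac32(2P\delta^2)^{2/3}$.

Finally, the bound $\frac32(2s)^{2/3}+4r/\sqrt t$ in Theorem \ref{thm:alg} only needs $\E\|\tH(t)-H(t)\|_F^4\le\delta^4$. To see this, average the first bound of Lemma \ref{lm:stability} using H\"older's inequality with exponents $3$ and $3/2$. Gaussian estimation errors are therefore covered.

\section{Delayed CSIT case}

With delayed CSIT, the covariance is not the water-filling solution of the current channel, so Lemma \ref{lm:stability} does not apply. This section shows that the gap is then linear in $\delta$ for small errors. The upper bound uses the exponential weights rule of \cite{Cover,HAK}.

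\begin{algorithm}
\caption{Exponential Weights with Delayed CSIT}\label{alg:delayed}
In slot $t$, let $w_t(Q)=\exp\big(\frac1r\sum_{\tau<t}f(\tH(\tau),Q)\big)$ and use
\[
Q(t)=\int_{\tQ}Q\,w_t(Q)\,dQ\Big/\int_{\tQ}w_t(Q)\,dQ,
\]
where $dQ$ is Lebesgue measure on the Hermitian matrices.
\end{algorithm}

\begin{Thm}\label{thm:delayed}
Algorithm \ref{alg:delayed} has $Q(t)\in\tQ$. On every sample path, for all $X\in\tQ$ and $t\ge1$,
\[
\frac1t\sum_{\tau=0}^{t-1}R(\tau)\ge\frac1t\sum_{\tau=0}^{t-1}f(H(\tau),X)-2\psi(s)-\frac{r\big(1+N_T^2\log(t+1)\big)}t .
\]
If $N_T\ge2$, then $\Lambda/24\le\Gd\le4\Lambda$ for all $s>0$.
\end{Thm}

\begin{IEEEproof}
{\bf Proof of the upper bounds:} The function $\phi_\tau(Q)=\exp(f(\tH(\tau),Q)/r)$ is the $r$-th root of the determinant of a positive definite $r\times r$ matrix that is affine in $Q$. By Minkowski's determinant inequality it is concave. Jensen's inequality gives $\int w_{\tau+1}\le\phi_\tau(Q(\tau))\int w_\tau$.

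Let $\alpha=1/(t+1)$. The set $(1-\alpha)X+\alpha\tQ$ occupies a fraction $\alpha^{N_T^2}$ of $\tQ$, and $\phi_\tau\ge(1-\alpha)\phi_\tau(X)$ on it. Since $(1-\alpha)^t\ge1/e$,
\[
\prod_{\tau<t}\phi_\tau(Q(\tau))\ge\frac{\int w_t}{\int w_0}\ge e^{-1}\alpha^{N_T^2}\prod_{\tau<t}\phi_\tau(X).
\]
Take logarithms, and apply Lemma \ref{lm:crude} to $X$ and to $Q(\tau)$. This proves the sample path bound. Together with Lemma \ref{lm:large}, it gives $\Gd\le4\Lambda$.

{\bf Proof of the lower bound:} By Lemma \ref{lm:large} and scaling, we may take $\bar P=1$ and $\delta\le1$. Use one receive antenna and two transmit antennas, with all other channel entries zero. For each sign $\eta\in\{-1,1\}$, define a system in which the pairs $(\tH(t),H(t))$ are i.i.d. and uniform on
\[
\big((\sqrt2,0),\,(\sqrt2,\eta\delta)\big)\quad\text{and}\quad\big((0,\sqrt2),\,(\eta\delta,\sqrt2)\big).
\]
Beamforming along $(1,\eta)/\sqrt2$ shows that $\Ro_0\ge\log(2+\sqrt2\delta+\delta^2/2)$.

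Under any delayed policy, $Q(t)$ is independent of $H(t)$, and its law does not depend on $\eta$. The average of $H\herm H$ over both states and both signs is $(1+\delta^2/2)I$. By Jensen's inequality, the long term rate of a feasible policy, averaged over $\eta$, is at most $\log(2+\delta^2/2)$. Therefore
\[
\Gd\ge\log\Big(1+\frac{\sqrt2\,\delta}{2+\delta^2/2}\Big)\ge0.4\,\delta\ge0.4\,\Lambda .
\]
\end{IEEEproof}

This converse concerns policies that observe only the channel estimates, as the covariance policies in \cite{YN} do. It does not cover policies that also learn from the realized rates.

\section{Conclusion}

This paper shows that a small CSIT error $\delta$ costs order $\delta^{4/3}$ in rate when the CSIT is instantaneous, and order $\delta$ when it is delayed. In the instantaneous case with $P\ge4\bar P$, the minimax constant is $9\cdot2^{-7/3}$, and plain water-filling comes within a factor $4/3$ of it. For $P<4\bar P$ and $r\ge2$, our bounds place the leading coefficient between $1.19$ and $1.79$ but do not determine it. The exact constant for delayed CSIT is also left open. Algorithm \ref{alg:wf} needs one water-filling step per slot, while no claim is made about the computational cost of Algorithms \ref{alg:robust} and \ref{alg:delayed}.

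\appendices

\section{Two elementary inequalities}

\begin{Fact}\label{fact:scalar}
Let $a>0$, $0\le q<1$, $a^2q<1$ and $d\ge-q$. Define
\begin{equation}\label{eq:e}
e=\big|\sqrt{1-a^2q}-a\sqrt{1-q}\big|=\frac{|1-a^2|}{\sqrt{1-a^2q}+a\sqrt{1-q}} .
\end{equation}
Then $\log(1+a^2d)-d\le\min\{\frac32e^{4/3}|d|^{2/3},\,9e^2\}$.
\end{Fact}

\begin{IEEEproof}
Call the left side $g$. By \eqref{eq:e}, $e$ is nondecreasing in $q$, so $e\ge|a-1|$. Since $g\le(a^2-1)d$, the first bound needs proof in only two cases.

{\bf Case 1: $a>1$ and $d>0$.} Put $z=(a-1)\sqrt d\le e\sqrt d$. Then $g$ is the value of $\log(1+k^2)-(k-z)^2$ at $k=a\sqrt d$. For fixed $z$, this function of $k$ is largest where $z=k^3/(1+k^2)$. Let $u=k^2$ at that point. Using $\log(1+u)\le u/\sqrt{1+u}$ and $(1+u)^{3/2}-1\le\frac32u\sqrt{1+u}$, we get
\[
g\le\log(1+u)-\frac u{(1+u)^2}\le\frac{3u^2}{2(1+u)^{3/2}}\le\frac{3u^2}{2(1+u)^{4/3}}=\frac32z^{4/3}.
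\]

{\bf Case 2: $a<1$ and $d<0$.} Choose $0<\kappa<\beta<\pi/2$ with $\sin\beta=\sqrt{|d|}$ and $\sin\kappa=a\sqrt{|d|}$. Let $\omega=\beta-\kappa$. Since $|d|\le q$, the monotonicity of $e$ in $q$ gives $e\sqrt{|d|}\ge\sin\omega$. Also,
\[
g=\sin^2(\kappa+\omega)+\log\cos^2\kappa .
\]
Fix $\omega$ and maximize this expression over $\kappa\in[0,\pi/2-\omega]$, still writing $\beta=\kappa+\omega$. Its derivative $\sin2\beta-2\tan\kappa$ is positive at the left endpoint and negative at the right endpoint. So $\tan\kappa=\sin\beta\cos\beta$ at a maximizer. At that point put $m=\sin^2\beta$ and $w=\tan^2\kappa=m(1-m)$. Then $\sin\omega=\cos\kappa\sin^3\beta$, and
\[
g\le m-\log(1+w)\le m-w+\frac{w^2}2=m^2\Big(\frac32-m+\frac{m^2}2\Big)\le m^2\Big(\frac32-w\Big).
\]
Finally, $m^2(\frac32-w)\le\frac32m^2(1+w)^{-2/3}=\frac32(\sin\omega)^{4/3}$.

{\bf The second bound.} If $a\le1/2$, then $g\le(a^2-1)d\le1\le4e^2$. If $a>1/2$, the inequality $\log y\le y-1$ gives
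\[
g=\log a^2+\log(a^{-2}+d)-d\le(a-1/a)^2\le9(a-1)^2\le9e^2 .
\]
\end{IEEEproof}

The next fact is the source of the constant $c^*$. Its scalar step is the two-point reduction familiar from comparisons of total variation with $\chi^2$ divergence.

\begin{Fact}\label{fact:moment}
Let $X$ be a bounded random vector in a real Euclidean space, and let $Y=\|X-\E X\|$. Then
\[
(\E Y)^4\le\tfrac{27}{16}\,(\E\|X\|)^2\,\E Y^2 .
\]
\end{Fact}

\begin{IEEEproof}
Assume $\E Y>0$, and write $\E X=cv$ with $c\ge0$ and $\|v\|=1$. Since $|\langle X-\E X,v\rangle|\le Y$, there is a random variable $\xi\in\{-Y,Y\}$ with $\E[\xi\mid X]=\langle X-\E X,v\rangle$. Then $\E\xi=0$ and $\E[(c+\xi)^2\mid X]=\|X\|^2$. Hence $\E|c+\xi|\le\E\|X\|$.

Put $p=\Pr(\xi>0)\in(0,1)$, $\rho=\max\{p,1-p\}$ and $m=\E Y/2$. The conditional means of $\xi$ on $\{\xi>0\}$ and $\{\xi\le0\}$ are $m/p$ and $-m/(1-p)$. Jensen's inequality gives $\E Y^2\ge m^2/(\rho(1-\rho))$, and also
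\[
\E\|X\|\ge p\Big|c+\frac mp\Big|+(1-p)\Big|c-\frac m{1-p}\Big|\ge(1-\rho)\Big(\frac mp+\frac m{1-p}\Big)=\frac m\rho .
\]
Therefore $(\E Y)^4=16m^4\le16\rho^3(1-\rho)(\E\|X\|)^2\E Y^2$. It remains to note that $\rho^3(1-\rho)\le27/256$.
\end{IEEEproof}

\section{Proof of Lemma \ref{lm:stability}}\label{app:stability}

By \eqref{eq:wf}, $(\mu-\lambda)\tr(X-Q)\le0$ for $X\in\cQ$. So it suffices to bound $L_\mu(H,X)-L_\mu(H,Q)$, and we do this for all $X\succeq0$. Divide both channels by $\sqrt\mu$ and multiply both covariances by $\mu$. This preserves both claimed bounds and reduces the problem to $\mu=1$.

{\bf $\bullet$ Step 1: Enhance the channel.} Let $N=\sum_i\sqrt{[1-\sigma_i]^+}\,u_iu_i\herm$. By \eqref{eq:wf},
\[
0\preceq Q\prec I,\qquad NQ=0,\qquad\tH\herm\tH+N^2=(I-Q)^{-1}.
\]
Append the rows of $N$ to both $H$ and $\tH$. This leaves $\|H-\tH\|_F$ and $f(H,Q)$ unchanged, and it cannot decrease $f(H,X)$. So we may assume that $\tH\herm\tH=C^{-2}$, where $C=(I-Q)^{1/2}$. By continuity in $H$, we may also assume that $T=H\herm H$ is invertible.

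Let $M=(CTC)^{1/2}$, with orthonormal eigenvectors $z_j$ and eigenvalues $m_j$. Then $\|HCz_j\|=m_j$ and $\|\tH Cz_j\|=1$. Hence $|m_j-1|\le\|(H-\tH)Cz_j\|$. Summing the squares and using $\|C\|\le1$ gives
\begin{equation}\label{eq:M}
\|M-I\|_F\le\|H-\tH\|_F .
\end{equation}

{\bf $\bullet$ Step 2: Pass to scalar channels.} Let $G=(T^{-1}+Q)^{-1}$, with orthonormal eigenvectors $v_i$ and eigenvalues $a_i^2$, where $a_i>0$. Put
\[
q_i=v_i\herm Qv_i\in[0,1),\qquad d_i=v_i\herm(X-Q)v_i\ge-q_i .
\]
Since $f(H,X)=\log\det T+\log\det(T^{-1}+X)$,
\[
f(H,X)-f(H,Q)=\log\det\big(I+G^{1/2}(X-Q)G^{1/2}\big).
\]
The matrix on the right is positive definite. Hadamard's inequality in the basis $(v_i)$ gives
\begin{equation}\label{eq:had}
L_1(H,X)-L_1(H,Q)\le\sum_i\big[\log(1+a_i^2d_i)-d_i\big].
\end{equation}

{\bf $\bullet$ Step 3: Bound the scalar errors.} Let $W=M^{-1}CG^{1/2}$. Since $CM^{-2}C=T^{-1}=G^{-1}-Q$,
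\[
W\herm W=I-G^{1/2}QG^{1/2}\preceq I .
\]
Thus $\|Wv_i\|^2=1-a_i^2q_i$, which is positive because $W$ is invertible. Also $\|MWv_i\|^2=a_i^2(1-q_i)$. Define $e_i$ by \eqref{eq:e} with $(a,q)=(a_i,q_i)$. The triangle inequality gives $e_i\le\|(M-I)Wv_i\|$. By \eqref{eq:M},
\[
\sum_ie_i^2\le\|(M-I)W\|_F^2\le\|H-\tH\|_F^2 .
\]

Now apply Fact \ref{fact:scalar} to each term of \eqref{eq:had}. The sum is at most $9\sum_ie_i^2$. By H\"older's inequality it is also at most
\[
\frac32\sum_ie_i^{4/3}|d_i|^{2/3}\le\frac32\Big(\sum_ie_i^2\Big)^{2/3}\Big(\sum_id_i^2\Big)^{1/3}.
\]
Since $\sum_id_i^2\le\|X-Q\|_F^2$, both bounds follow.

\section{Proof of Lemma \ref{lm:crude}}\label{app:crude}

Let $F=(H-\tH)Q^{1/2}$ have singular values $\gamma_1,\ldots,\gamma_r$. Their sum is at most $\|H-\tH\|_F\|Q^{1/2}\|_F\le\delta\sqrt{\tr Q}$. Define
\[
A=\begin{bmatrix}\tH Q^{1/2}\\ I\end{bmatrix},\qquad K=\begin{bmatrix}I&F\\0&I\end{bmatrix}.
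\]
Then $f(\tH,Q)=\log\det(A\herm A)$ and $f(H,Q)=\log\det(A\herm K\herm KA)$. Their difference is the log-determinant of the compression of $K\herm K$ to the range of $A$. By Cauchy interlacing, it is at most the sum of the logarithms of those eigenvalues of $K\herm K$ that exceed $1$.

The singular value decomposition of $F$ splits $K$ into an identity and $r$ blocks $\left[\begin{smallmatrix}1&\gamma_i\\0&1\end{smallmatrix}\right]$. Such a block has singular values $\exp(\pm\arsinh(\gamma_i/2))$. By concavity of $\arsinh$ on $[0,\infty)$,
\[
f(H,Q)-f(\tH,Q)\le2\sum_{i=1}^r\arsinh(\gamma_i/2)\le\psi(\delta^2\tr Q).
\]
Exchanging $H$ and $\tH$ gives the other direction.

\section{Proof of Lemma \ref{lm:robust}}\label{app:robust}

Suppose $\lambda\tr Q>r$, and let $\alpha=r/(\lambda\tr Q)<1$. For every $H$ we have $f(H,\alpha Q)\ge f(H,Q)+r\log\alpha$. Hence
\[
J(\alpha Q)\le J(Q)-r(\log\alpha+1/\alpha-1)<J(Q),
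\]
which proves the first claim.

For the second claim, scale so that $\bar P=1$, and assume $32P\delta^{2/3}\le1$. All implied constants below depend only on $P$.

{\bf $\bullet$ Step 1: Reduce to weak channels.} Let $\mu$ be as in \eqref{eq:wf}. If $\mu\ge16\delta^{2/3}$, the second bound of Lemma \ref{lm:stability} gives $\min J\le\frac9{16}\delta^{4/3}\le\frac13c^*\delta^{4/3}$, and we are done. Otherwise $P\le1/(2\mu)$. Each positive $\sigma_i$ satisfies $1/\mu-1/\sigma_i\le P$, so $\sigma_i\le2\mu$. Therefore
\[
a:=\|\tH\|+\delta=O(\delta^{1/3}).
\]

{\bf $\bullet$ Step 2: Expand the rate.} Let $\Omega$ be the compact set of pairs $(H,X)$ with
\[
\|H-\tH\|_F\le\delta,\qquad X\in\cQ,\qquad f(H,X)\ge\log(1+\|H\|^2\tr X).
\]
The maximum defining $J$ can be restricted to $\Omega$. Indeed, an $X$ that violates the last condition is improved by beamforming with the same trace.

Take $(H,X)\in\Omega$, and put $T=H\herm H$ and $D=a^2I-T\succeq0$. Since $0\le a-\|H\|\le2\delta$, we have $a^2-\|H\|^2\le4a\delta$. Also $\tr(TX)\ge f(H,X)\ge\|H\|^2\tr X-a^4P^2/2$. Hence
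\[
\tr(DX)\le4a\delta P+a^4P^2/2=O(\delta^{4/3}).
\]
Using $\tr(DXDX)\ge0$ and $X^2\preceq PX$, we obtain
\[
\tr(TXTX)\ge a^4\|X\|_F^2-2a^2P\tr(DX)\ge a^4\|X\|_F^2-O(\delta^2).
\]
For any $Q\in\cQ$, we also have $\tr(TQTQ)\le a^4\|Q\|_F^2$. The eigenvalues of $TX$ and of $TQ$ are nonnegative, and in each case their sum is at most $a^2P$. Applying $y-y^2/2\le\log(1+y)\le y-y^2/2+y^3/3$ to them gives
\begin{equation}\label{eq:quad}
f(H,X)-f(H,Q)\le\tr\big(T(X-Q)\big)-\frac{a^4}2\big(\|X\|_F^2-\|Q\|_F^2\big)+O(\delta^2).
\end{equation}

{\bf $\bullet$ Step 3: Exchange the minimum and the maximum.} The payoff defining $J$ is continuous on $\cQ\times\Omega$ and convex in $Q$. By the minimax theorem \cite{Sion},
\[
\min_{Q\in\cQ}J(Q)=\sup_\nu\ \min_{Q\in\cQ}\ \E_\nu\big[L_\lambda(H,X)-L_\lambda(H,Q)-\theta\tr X\big],
\]
where $\nu$ ranges over the probability laws on $\Omega$. Given $\nu$, choose $Q=\E X\in\cQ$. The terms involving $\lambda$ then cancel. Put $Y=\|X-Q\|_F$, $p=\E\tr X$ and $\widetilde T=\tH\herm\tH$. We have
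\[
\E\tr\big(\widetilde T(X-Q)\big)=0,\qquad\|T-\widetilde T\|_F\le2a\delta,\qquad\E\|X\|_F^2-\|Q\|_F^2=\E Y^2 .
\]
So \eqref{eq:quad} bounds the expected payoff by $2a\delta\,\E Y-\frac12a^4\E Y^2-\theta p+O(\delta^2)$. If $\E Y^2>0$, maximizing over $a\ge0$ and using Fact \ref{fact:moment} with $\E\|X\|_F\le p$ gives
\[
2a\delta\,\E Y-\frac{a^4}2\E Y^2\le\frac32\Big(\frac{(\E Y)^4}{\E Y^2}\Big)^{1/3}\delta^{4/3}\le c^*p^{2/3}\delta^{4/3}.
\]
The resulting bound is trivial if $\E Y^2=0$. Since $\theta=\frac23c^*\delta^{4/3}$ and $p^{2/3}-\frac23p\le\frac13$, the expected payoff is at most $\frac13c^*\delta^{4/3}+O(\delta^2)$.

\section{Proof of Lemma \ref{lm:large}}\label{app:large}

{\bf Upper bound:} Use $Q_0=(\bar P/N_T)I$ in every slot. The matrix $G=H\herm(I+HQ_0H\herm)^{-1}H$ has rank at most $r$ and satisfies $G\preceq(N_T/\bar P)I$. For any $X\succeq0$,
\[
f(H,X)-f(H,Q_0)\le f(H,Q_0+X)-f(H,Q_0)=\log\det(I+GX)\le r\log\Big(1+\frac{N_T\tr X}{r\bar P}\Big).
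\]
Jensen's inequality gives the bound for both benchmarks.

{\bf Lower bound:} Put $k_0=\max\{1,\lfloor r/2\rfloor\}\in[r/3,r]$, and define
\[
k=\min\{k_0,\lfloor\sqrt s\rfloor\},\qquad m=\lfloor N_T/k\rfloor\ge2,\qquad x=s/k^2\ge1 .
\]
Choose mutually orthogonal projectors $\Pi_1,\ldots,\Pi_m$ of rank $k$, and channels $H_j$ with $H_j\herm H_j=(\delta^2/k)\Pi_j$. Each has Frobenius norm $\delta$, so $\tH(t)=0$ is a valid estimate. On $H_j$, the covariance $\bar P\Pi_j/k$ has rate $k\log(1+x)$. For any $Q\in\tQ$, concavity gives
\[
\frac1m\sum_jf(H_j,Q)\le\frac1m\sum_jk\log\Big(1+\frac{\delta^2\tr(\Pi_jQ)}{k^2}\Big)\le k\log\Big(1+\frac xm\Big).
\]
For $\Gi$, draw $j$ uniformly in each slot and use \eqref{eq:blind}. For $\Gd$, average over the $m$ systems with $H(t)\equiv H_j$, in all of which the policy behaves identically. In both cases the gap is at least
\[
k\log\Big(1+\frac{x(m-1)}{x+m}\Big)\ge k\log\Big(1+\frac{\min\{x,m\}}4\Big)\ge\frac k4\log\big(1+\min\{x,m\}\big).
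\]
If $k=\lfloor\sqrt s\rfloor$, this is at least $\frac18\sqrt s\log2\ge\Lambda/24$. If $k=k_0$, use $x\ge\sqrt s/k$ and $m\ge N_T/(2k)$. The bound is then at least $\frac k8\log(1+\min\{\sqrt s,N_T\}/k)\ge\Lambda/24$.

\begin{thebibliography}{99}

\bibitem{Telatar} E. Telatar, ``Capacity of multi-antenna Gaussian channels,'' \emph{Eur. Trans. Telecommun.}, vol. 10, no. 6, 1999.

\bibitem{YN} H. Yu and M. J. Neely, ``Dynamic transmit covariance design in MIMO fading systems with unknown channel distributions and inaccurate channel state information,'' \emph{IEEE Trans. Wireless Commun.}, 2017, arXiv:1512.08419.

\bibitem{Wang} J. Wang, B. Liang, M. Dong, and G. Boudreau, ``Online multi-cell coordinated MIMO wireless network virtualization with imperfect CSI,'' arXiv:2105.03306.

\bibitem{MB} P. Mertikopoulos and E. V. Belmega, ``Transmit without regrets: Online optimization in MIMO-OFDM cognitive radio systems,'' arXiv:1410.2592.

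\bibitem{MM} P. Mertikopoulos and A. L. Moustakas, ``In an uncertain world: Distributed optimization in MIMO systems with imperfect information,'' arXiv:1502.01653.

\bibitem{DL} A. D. Dabbagh and D. J. Love, ``Feedback rate-capacity loss tradeoff for limited feedback MIMO systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 5, 2006.

\bibitem{JM} N. Jamal and P. Mitran, ``Throughput scaling of MIMO channels with imperfect CSIT in the low SNR regime,'' manuscript, University of Waterloo.

\bibitem{LP} L. Le Magoarou and S. Paquelet, ``Bias-variance tradeoff in MIMO channel estimation,'' arXiv:1804.07529.

\bibitem{LC} S. Loyka and C. D. Charalambous, ``On the compound capacity of a class of MIMO channels subject to normed uncertainty,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 4, 2012.

\bibitem{SKS} Y. Sun, C. E. Koksal, and N. B. Shroff, ``Capacity of compound MIMO Gaussian channels with additive uncertainty,'' arXiv:1208.4656.

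\bibitem{LBM} H. Lu, S. Balseiro, and V. Mirrokni, ``Dual mirror descent for online allocation problems,'' arXiv:2002.10421.

\bibitem{AG} A. Arlotto and I. Gurvich, ``Uniformly bounded regret in the multisecretary problem,'' \emph{Stochastic Systems}, vol. 9, no. 3, 2019.

\bibitem{Neely19} M. J. Neely, ``Convergence and adaptation for utility optimal opportunistic scheduling,'' \emph{IEEE/ACM Trans. Netw.}, vol. 27, no. 3, 2019.

\bibitem{Ma} W. Ma, Y. Cao, D. H. K. Tsang, and D. Xia, ``Optimal regularized online allocation by adaptive re-solving,'' arXiv:2209.00399.

\bibitem{NeelyBook} M. J. Neely, \emph{Stochastic Network Optimization with Application to Communication and Queueing Systems}. Morgan \& Claypool, 2010.

\bibitem{WSS} H. Weingarten, Y. Steinberg, and S. Shamai, ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 9, 2006.

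\bibitem{PZ} T. Philosof and R. Zamir, ``The cost of uncorrelation and noncooperation in MIMO channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, no. 11, 2007.

\bibitem{Cover} T. M. Cover, ``Universal portfolios,'' \emph{Mathematical Finance}, vol. 1, no. 1, 1991.

\bibitem{HAK} E. Hazan, A. Agarwal, and S. Kale, ``Logarithmic regret algorithms for online convex optimization,'' \emph{Machine Learning}, vol. 69, 2007.

\bibitem{AO} E. Asadollahi and D. M. Ostrovskii, ``Universal designs: Optimal algorithms for online D-optimal design of experiments,'' arXiv:2612.44108.

\bibitem{Sion} M. Sion, ``On general minimax theorems,'' \emph{Pacific J. Math.}, vol. 8, no. 1, 1958.

\end{thebibliography}

\end{document}
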